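\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Imm}{Imm}
\def\Sn{\mathfrak{S}_n}
\def\S{\mathfrak{S}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\Z{\mathcal{Z}}

\begin{document}

\title[Haiman's conjecture for long parts]{Haiman's conjecture at $q=1$ for partitions with long parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haiman's conjecture predicts that the intersection cohomology of every regular semisimple Lusztig variety of type $A$ is a direct sum of Young permutation modules. We prove that the multiplicity of the module $M^\lambda$ in the total intersection cohomology is non-negative whenever the smallest part of $\lambda$ is at least a fixed power of the bandwidth $\max_i(w(i)-i)$ of the permutation $w$ defining the variety. The number of parts and the singularities are otherwise unrestricted. In this range we also determine the multiplicity, up to an explicit factor, as a weighted count of permutations of cycle type $\lambda$. As corollaries we obtain estimates for regular semisimple Hessenberg varieties and for monomial immanants of totally nonnegative matrices.
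\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $\Sn$ acts on the cohomology of a regular semisimple Hessenberg variety $\Hess(S,h)$ by Tymoczko's dot action (\cite{Tym}). For $h=(h(1),n,\ldots,n)$, Abe, Horiguchi and Masuda found a presentation of the cohomology ring which displays this action as a permutation representation (\cite{AHM}). Their motivation included the conjectures of Stanley--Stembridge and Shareshian--Wachs (\cite{SS,SW}). By \cite{BC,GP}, these predict that the dot action is a sum of Young permutation modules $M^\lambda$ for every $h$. Hikita has since proved this for the total cohomology (\cite{Hik}), and a proof in each degree is given in \cite{OAI}.

Both statements are special cases of a conjecture of Haiman on Kazhdan--Lusztig basis elements (\cite{Hai}), which is open. Each $w\in\Sn$ defines a \textbf{Lusztig variety}: the closure of the set of flags $V_\bullet$ such that $V_\bullet$ and $SV_\bullet$ are in relative position $w$, where $S$ is invertible and regular semisimple. Its intersection cohomology is a representation of $\Sn$ (\cite{Lus,AN2}). Write its class as $\sum_\lambda c_\lambda(w)[M^\lambda]$. At $q=1$, Haiman's conjecture says that $c_\lambda(w)\geq0$.

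If the Schubert variety of $w$ is smooth, this reduces to the Hessenberg case (\cite{CHSS,AN1}). For general $w$ the inequality has been established for shapes with at most two columns (\cite{CSS,RS}). McNulty recently proved it for hooks, including the graded form (\cite{McN1,McN3}), and verified the whole conjecture for $n\leq10$ (\cite{McN2}). Shapes with many distinct parts are the main difficulty. For these, $c_\lambda(w)$ is an alternating sum of Kazhdan--Lusztig polynomials over all the ways of merging parts of $\lambda$.

In this paper we control that sum when the parts are long. Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell)$, let $\beta\geq1$, and suppose that $w(i)\leq i+\beta$ for all $i$. Our main result (Theorem~\ref{theorem:main}) is that if $\lambda_\ell\geq(2\beta)^{14}$, then
\[
\Big(1-\frac{(2\beta)^{14}}{3\lambda_\ell}\Big)^{\ell-1}N_\lambda(w)\ \leq\ c_\lambda(w)\ \leq\ N_\lambda(w),
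\]
where
\[
N_\lambda(w):=\lambda_1\cdots\lambda_\ell\sum_{\type(v)=\lambda}P_{v,w}(1)
\]
and $\type(v)$ is the cycle type of $v$. The theorem has three features: (1) the threshold depends on neither $n$ nor $\ell$; (2) it is polynomial in $\beta$, so the bandwidth may grow like a power of $n$; (3) it covers permutations with arbitrary Kazhdan--Lusztig polynomials. We do not settle Haiman's conjecture. Shapes with short parts and the refinement by powers of $q$ are not treated here.

We use two properties of Kazhdan--Lusztig polynomials: their monotonicity (\cite{Irv,BM}) and the restriction theorem of Billey and Braden (\cite{BB}). We expand along the cycle through a marked point, as Stembridge (\cite{Ste}) and McNulty (\cite{McN1}) did for hooks; McNulty's argument also rests on \cite{BB}. The new ingredient is a way to split a long cycle into two cycles of prescribed lengths, descending in the Bruhat order and losing only a bounded amount of information. The counting is an instance of the switching method (\cite{McK}). The final induction is modelled on the proof of the local lemma of Erd\H{o}s and Lov\'asz (\cite{EL}).

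Section 2 sets up an ordered algebra of permutations in which the problem becomes an inequality. Section 3 proves the splitting estimate. Section 4 contains the main theorem and its consequences.

\section{Background and notations}

We put $[n]:=\{1,\ldots,n\}$. For $U\subset[n]$, let $\S_U$ be the group of permutations of $U$. We give it the Bruhat order and the Kazhdan--Lusztig polynomials of $\S_{|U|}$, through the increasing bijection $U\to[|U|]$. Intervals are always intervals of integers.

\subsection{Monomial characters}
Let $\phi^\lambda$ be the class function on $\Sn$ whose Frobenius characteristic is the monomial symmetric function $m_\lambda$. The $\phi^\lambda$ are dual to the characters of the modules $M^\lambda$. The numbers in the Introduction are given by
\begin{equation}\label{eq:c}
c_\lambda(w)=\sum_{v\in\Sn}P_{v,w}(1)\,\phi^\lambda(v),
\end{equation}
and we take \eqref{eq:c} as the definition.

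\begin{conjecture}[{\cite[Conjecture 2.1]{Hai}} at $q=1$]\label{conjecture:Haiman}
We have $c_\lambda(w)\geq0$ for all $\lambda\vdash n$ and $w\in\Sn$.
\end{conjecture}

Recall that $P_{v,w}(1)>0$ if $v\leq w$, and $P_{v,w}=0$ otherwise. We use the following two results.

\begin{theorem}[\cite{Irv,BM}]\label{theorem:monotone}
If $v'\leq v$, then $P_{v',w}(1)\geq P_{v,w}(1)$ for every $w$.
\end{theorem}

\begin{theorem}[\cite{BB}]\label{theorem:BB}
Let $U,U'$ be disjoint and $w\in\S_{U\cup U'}$. There are integers $m_{u,u'}\geq0$, indexed by $u\in\S_U$ and $u'\in\S_{U'}$, such that
\[
P_{vv',w}(1)=\sum_{u,u'}m_{u,u'}\,P_{v,u}(1)\,P_{v',u'}(1)\qquad(v\in\S_U,\ v'\in\S_{U'}).
\]
\end{theorem}

\subsection{An ordered algebra of permutations}
Fix $n$ and an integer $\beta\geq1$. We call $v\in\S_U$ \textbf{banded} if $v(x)\leq x+\beta$ for all $x\in U$. If $v\leq u$, then $\max_{y\leq x}v(y)\leq\max_{y\leq x}u(y)$ for every $x\in U$. Hence a permutation below a banded one is banded.

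Let $\A$ be the real vector space whose basis consists of the banded elements of $\S_U$, for all $U\subset[n]$. We call $U$ the \textbf{domain} of $v\in\S_U$; it includes the fixed points of $v$. The product of two basis elements is their union if the domains are disjoint, and is $0$ otherwise. This makes $\A$ a commutative algebra.

For $f=\sum_vf(v)v\in\A$ and a banded $u\in\S_U$, put
\[
\langle f,u\rangle:=\sum_{v\in\S_U,\ v\leq u}P_{v,u}(1)f(v).
\]
We write $f\succeq0$ if $\langle f,u\rangle\geq0$ for all $U$ and all banded $u\in\S_U$. We write $f\preceq g$ if $g-f\succeq0$.

\begin{lemma}\label{lemma:order}
The following hold.
\begin{itemize}
\item[(1)] Every basis element $v$ satisfies $v\succeq0$.
\item[(2)] If $v\in\S_U$ is banded and $v'\leq v$, then $v\preceq v'$.
\item[(3)] If $f\succeq0$ and $g\succeq0$, then $fg\succeq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (1) is clear, and (2) is Theorem~\ref{theorem:monotone}. For (3), we may assume that $f$ and $g$ are supported on $\S_U$ and $\S_{U'}$ with $U\cap U'=\emptyset$. For a banded $w\in\S_{U\cup U'}$, Theorem~\ref{theorem:BB} gives
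\[
\langle fg,w\rangle=\sum_{m_{u,u'}>0}m_{u,u'}\langle f,u\rangle\langle g,u'\rangle,
\]
provided that the $u,u'$ occurring here are banded. If $m_{u,u'}>0$, then taking $v=u$ and $v'=u'$ in that theorem shows $P_{uu',w}(1)>0$. Thus $uu'\leq w$, so $u$ and $u'$ are banded, and every term is non-negative.
\end{proof}

By a \textbf{cycle of length $k$} we mean a banded permutation of a $k$-element subset of $[n]$ with a single orbit. Let $\Z_i(k)$ be the set of cycles of length $k$ whose domain contains $i$, and put
\[
Z_i(k):=\sum_{C\in\Z_i(k)}C,\qquad Q_i(k):=kZ_i(k).
\]
Both are $0$ if $i\notin[n]$.

Let $\pi_i:\A\to\A$ be the projection onto the span of the basis elements whose domain contains $i$. It is a derivation. Since the order is defined one domain at a time, we have
\begin{equation}\label{eq:pi}
0\preceq\pi_if\preceq f\qquad\text{whenever }f\succeq0.
\end{equation}
Conversely, if $f$ has no term with empty domain and $\pi_if\succeq0$ for all $i$, then $f\succeq0$.

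\subsection{Symmetric functions in $\A$}
Let $\rho$ be the algebra homomorphism from symmetric functions to $\A$ which sends the power sum $p_k$ to $k$ times the sum of all cycles of length $k$. Then $\pi_i\rho(p_k)=Q_i(k)$.

For $\mu\vdash n$, the part of $\rho(p_\mu)$ with domain $[n]$ is $z_\mu$ times the sum of the banded permutations of type $\mu$. Here $z_\mu$ is the order of the centralizer of such a permutation. Hence, for a banded $w\in\Sn$,
\begin{equation}\label{eq:pairing}
\langle\rho(m_\lambda),w\rangle=c_\lambda(w),\qquad
\langle\rho(p_\lambda),w\rangle=\frac{z_\lambda}{\lambda_1\cdots\lambda_\ell}\,N_\lambda(w).
\end{equation}

Let $(a_r)_{r\in R}$ be a finite family of positive integers, and put $a_T:=\sum_{r\in T}a_r$ for $T\subset R$. The augmented monomial function is
\[
\widetilde m_R:=\sum_{\kappa}\prod_{r\in R}y_{\kappa(r)}^{a_r},
\]
where $\kappa$ runs over the injections from $R$ to the positive integers. If the $a_r$ are the parts of $\lambda$, then $\widetilde m_R=z_\lambda m_\lambda/(\lambda_1\cdots\lambda_\ell)$. We set
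\[
M_R:=\rho(\widetilde m_R),\qquad P_R:=\prod_{r\in R}\rho(p_{a_r}),\qquad M_\emptyset=P_\emptyset=1.
\]

The product $\prod_rp_{a_r}$ is the sum, over the set partitions $\sigma$ of $R$, of the augmented monomial functions of the families $(a_T)_{T\in\sigma}$. M\"obius inversion gives (\cite{Dou})
\[
\widetilde m_R=\sum_{\sigma}\prod_{T\in\sigma}(-1)^{|T|-1}(|T|-1)!\,p_{a_T}.
\]
Applying $\rho$ and then the derivation $\pi_i$, we obtain
\begin{equation}\label{eq:expansion}
\pi_iM_R=\sum_{\emptyset\neq T\subset R}(-1)^{|T|-1}(|T|-1)!\,Q_i(a_T)\,M_{R\setminus T}.
\end{equation}

\section{Splitting a long cycle}

We will show that the terms with $|T|=1$ dominate in \eqref{eq:expansion}. For this we must compare a cycle of length $a+b$ with pairs of cycles of lengths $a$ and $b$.

Suppose that $v$ is banded, $x<z$ and $v(x)>v(z)$. The \textbf{switch at $x,z$} exchanges the values $v(x)$ and $v(z)$. It lowers $v$ in the Bruhat order, so the result $v'$ is banded and $v\preceq v'$. A switch splits an orbit in two if $x$ and $z$ lie in the same orbit, and it merges two orbits otherwise.

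Throughout this section we put
\[
W:=5\beta^6.
\]
Fix integers $a>W$ and $b\geq1$, and a set $U\subset[n]$ with $a+b$ elements. Let $s$ be the $(a-W)$-th smallest element of $U$.

Let $D$ be a cycle with domain $U$. An \textbf{excursion} of $D$ is a maximal sequence $x,D(x),\ldots,D^r(x)$ of elements greater than $s$. The first element of an excursion lies in $(s,s+\beta]$, so there are at most $\beta$ excursions. An excursion is \textbf{tall} if it contains one of the $b$ largest elements of $U$. The one containing $\max U$ is the \textbf{main} excursion.

Let $\D_k$ be the set of cycles with domain $U$ having exactly $k$ tall excursions. Every cycle with domain $U$ lies in some $\D_k$ with $k\geq1$.

\begin{lemma}\label{lemma:tall}
For $k\geq1$ we have $\sum_{D\in\D_{k+1}}D\preceq\frac12\sum_{D\in\D_k}D$. Consequently
\[
\sum_{k\geq1}\sum_{D\in\D_k}D\preceq2\sum_{D\in\D_1}D.
\]
\end{lemma}

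\begin{proof}
In this proof we name each element of $U$ by its rank in $U$. The inequality $v(x)\leq x+\beta$ remains true for banded $v\in\S_U$. Now $s=a-W$, and an excursion is tall if it contains an element greater than $a$.

Let $D\in\D_{k+1}$ and $y\in[s+\beta,a]$. There are $W-\beta+1\geq4\beta^6$ choices of $y$. We construct $D'\in\D_k$ from $(D,y)$ by two switches.

\smallskip\noindent
{\bf Step 1.} Fix, for each $D$, a tall excursion $E$ other than the main one. Let $x_2$ and $x_3$ be the first and the last element of $E$ greater than $y$. Put $x_1:=D^{-1}(x_2)$ and $x_4:=D(x_3)$. The first element of $E$ is at most $s+\beta\leq y$, so $x_1$ belongs to $E$. We have
\[
y-\beta<x_1\leq y<x_3,\qquad x_4\leq y<x_2\leq y+\beta.
\]
Hence we can switch at $x_1,x_3$. This detaches the segment of $E$ from $x_2$ to $x_3$ as a cycle $\Lambda$. What remains of $E$ is an excursion $E'$ containing $x_1$, and
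\begin{equation}\label{eq:tip}
y-\beta<\max E'\leq y.
\end{equation}
In particular $E'$ is not tall.

\smallskip\noindent
{\bf Step 2.} Put $y':=\max(y,\min\Lambda)$, so that $y\leq y'\leq x_2\leq y+\beta$. There is $z\in\Lambda$ with $z\geq y'\geq\Lambda(z)$. Indeed, if $y'=\min\Lambda$, we take the predecessor of $y'$ in $\Lambda$. Otherwise $y'=y$, and $\Lambda$ has elements on both sides of $y$.

The main excursion starts at an element at most $y'$ and contains $\max U>y'$. So it has consecutive elements $u,u'$ with $u\leq y'<u'$. As $u\notin\Lambda$, we have $u<z$, and also $u'>\Lambda(z)$. Hence we can switch at $u,z$, which inserts $\Lambda$ between $u$ and $u'$.

Call the result $D'$. All elements of $\Lambda$ are greater than $s$, so they have become part of the main excursion. The excursions other than $E$ and the main one are unchanged. Thus $D'\in\D_k$ and $D\preceq D'$.

\smallskip\noindent
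{\bf Step 3.} We count the pairs $(D,y)$ which give a fixed $D'$. Such a pair is determined by $(y,x_1,x_2,u,u')$. Indeed, the second switch is undone by exchanging the values at $u$ and at the preimage of $u'$. The first is then undone by exchanging the values at $x_1$ and at the preimage of $x_2$.

The cycle $D'$ has at most $\beta$ excursions, and $E'$ is one of them. So \eqref{eq:tip} leaves at most $\beta^2$ values of $y$. Given $y$, there are at most $\beta^2$ choices of $(x_1,x_2)$. Since $y-\beta<u\leq y+\beta$ and $u<u'\leq u+\beta$, there are at most $2\beta^2$ choices of $(u,u')$. Hence each $D'$ arises at most $2\beta^6$ times.

Summing $D\preceq D'$ over all pairs $(D,y)$, we get
\[
4\beta^6\sum_{D\in\D_{k+1}}D\preceq2\beta^6\sum_{D'\in\D_k}D',
\]
as desired.
\end{proof}

We return to the original names of the elements of $[n]$. Let $C$ be a cycle of length $k>W$. Let $s_C$ be the $(k-W)$-th smallest element of its domain, and let $t_C$ be the smallest. We put
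\[
J(C):=(s_C-\beta,\ s_C+\beta(W+1)]\ \cup\ (t_C-7\beta^7,\ t_C+7\beta^7].
\]
This set depends on $C$ alone. Since $\beta(W+2)\leq7\beta^7$, we have
\begin{equation}\label{eq:J}
|J(C)|\leq21\beta^7.
\end{equation}

\begin{lemma}\label{lemma:cut}
Assume also that $b>W$, and let $D\in\D_1$. There are disjoint cycles $C$ and $C'$ of lengths $a$ and $b$, and elements $x\in C$ and $x'\in C'$, such that
\begin{itemize}
\item[(1)] $D\preceq CC'$;
\item[(2)] $x$ and $x'$ both lie in $J(C)\cap J(C')$;
\item[(3)] $(C,C',x,x')$ determines $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the main excursion as $i_1,\ldots,i_e$, and put $i_0:=D^{-1}(i_1)$ and $i_{e+1}:=D(i_e)$. It is the only tall excursion, so it contains the $b$ largest elements of $U$. Thus $b\leq e\leq b+W$.

Because $i_0$ and $i_{e+1}$ are at most $s$, we have $i_0<i_b$ and $i_{e-b+1}>i_{e+1}$. Also $D^b$ has no fixed point. Hence there is $t$ with $0\leq t\leq e-b\leq W$ such that
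\[
i_t<i_{t+b},\qquad i_{t+1}>i_{t+b+1}.
\]
The switch at $i_t,i_{t+b}$ splits $D$ into $C':=(i_{t+1},\ldots,i_{t+b})$ and a cycle $C$ of length $a$. This proves (1). Put $x:=i_t$ and $x':=i_{t+1}$. We recover $D$ from $CC'$ by exchanging the values at $x$ and at the preimage of $x'$, which proves (3).

All elements of $C'$ are greater than $s$, so $s_C=s$. Since $D$ is banded, we have $s-\beta<i_0\leq s$, and $s<i_j\leq s+\beta j$ for $1\leq j\leq e$. Therefore
\[
x,x'\in(s-\beta,\ s+\beta(W+1)]\subset J(C).
\]
Moreover $s<t_{C'}\leq x'\leq s+\beta(W+1)$. So the same interval is contained in $(t_{C'}-7\beta^7,\,t_{C'}+7\beta^7]\subset J(C')$. This proves (2).
\end{proof}

\begin{proposition}\label{proposition:split}
For $a,b>W$ and $i\in[n]$ we have
\[
Z_i(a+b)\preceq42\beta^7\bigg(\sum_{C\in\Z_i(a)}C\sum_{j\in J(C)}Z_j(b)+\sum_{C'\in\Z_i(b)}C'\sum_{j\in J(C')}Z_j(a)\bigg).
\]
\end{proposition}

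\begin{proof}
Apply Lemmas~\ref{lemma:tall} and \ref{lemma:cut} to each set $U$ of size $a+b$ containing $i$. We get $Z_i(a+b)\preceq2\sum CC'$, where the sum is over distinct quadruples $(C,C',x,x')$ as in Lemma~\ref{lemma:cut}.

Consider the quadruples with $i\in C$. For fixed $C$, there are at most $21\beta^7$ choices of $x$ by \eqref{eq:J}. The element $j:=x'$ lies in $J(C)$, and $C'\in\Z_j(b)$. By Lemma~\ref{lemma:order} (1), these quadruples are accounted for by the first sum. In the same way, with $j:=x$, the second sum accounts for the quadruples with $i\in C'$.
\end{proof}

\section{Multiplicities of permutation modules with long parts}

\subsection{The main inequality}
Fix an integer $L\geq(2\beta)^{14}$, so that $L>W$, and put
\[
\delta:=\frac{(2\beta)^{14}}{4L}\leq\frac14.
\]
In this subsection all families $(a_r)_{r\in R}$ satisfy $a_r\geq L$. We separate the terms of \eqref{eq:expansion} as follows:
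\begin{align*}
G_i(R)&:=\sum_{r\in R}Q_i(a_r)\,M_{R\setminus\{r\}},\\
E_i(R)&:=\sum_{T\subset R,\ |T|\geq2}(|T|-1)!\,Q_i(a_T)\,M_{R\setminus T},\\
F_i(R)&:=G_i(R)+E_i(R).
\end{align*}

\begin{proposition}\label{proposition:induction}
For every $R$ and $i$, the following hold.
\begin{itemize}
\item[(1)] $M_R\succeq0$.
\item[(2)] $E_i(R)\preceq\delta F_i(R)$.
\item[(3)] $F_i(R)\preceq2M_R$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|R|$. The case $R=\emptyset$ is clear. Let $R\neq\emptyset$, and assume the claims for all proper subsets of $R$. By (1) for these subsets and Lemma~\ref{lemma:order}, every summand of $F_i(R)$ is $\succeq0$.

\smallskip\noindent
{\bf Proof of (2).} For disjoint nonempty $T_1,T_2\subset R$, put
\[
\Gamma(T_1,T_2):=\sum_{C\in\Z_i(a_{T_1})}a_{T_1}C\sum_{j\in J(C)}Q_j(a_{T_2})\succeq0.
\]
We have $(a+b)/(ab)\leq2/L$ for $a,b\geq L$. So Proposition~\ref{proposition:split} gives, for $T=T_1\sqcup T_2$,
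\begin{equation}\label{eq:Gamma}
Q_i(a_T)\preceq\frac{84\beta^7}{L}\big(\Gamma(T_1,T_2)+\Gamma(T_2,T_1)\big).
\end{equation}

Let $|T|=t\geq2$. The sum of $(|T_1|-1)!\,(|T_2|-1)!$ over the unordered decompositions $T=T_1\sqcup T_2$ is at least $(t-1)!$. This is clear for $t=2$. For $t\geq3$, the decompositions with a singleton already contribute $t\,(t-2)!$. Summing \eqref{eq:Gamma} with these weights, we obtain
\[
(t-1)!\,Q_i(a_T)\preceq\frac{84\beta^7}{L}\sum_{(T_1,T_2)}(|T_1|-1)!\,(|T_2|-1)!\,\Gamma(T_1,T_2),
\]
where the decompositions are now ordered.

Multiply this by $M_{R\setminus T}\succeq0$ and sum over $T$. For fixed $T_1$, $C$ and $j$, the sum over $T_2$ is exactly $F_j(R\setminus T_1)$. Hence
\[
E_i(R)\preceq\frac{84\beta^7}{L}\sum_{\emptyset\neq T_1\subset R}(|T_1|-1)!\sum_{C\in\Z_i(a_{T_1})}a_{T_1}C\sum_{j\in J(C)}F_j(R\setminus T_1).
\]
By (3) for $R\setminus T_1$ and by \eqref{eq:J}, the innermost sum is $\preceq42\beta^7M_{R\setminus T_1}$. Therefore
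\[
E_i(R)\preceq\frac{3528\beta^{14}}{L}F_i(R)\preceq\delta F_i(R),
\]
since $3528\leq2^{12}$.

\smallskip\noindent
{\bf Proof of (1) and (3).} From \eqref{eq:expansion} and (2) we get
\begin{equation}\label{eq:lower}
\pi_iM_R\succeq G_i(R)-E_i(R)=F_i(R)-2E_i(R)\succeq\tfrac12F_i(R)\succeq0.
\end{equation}
This holds for every $i$, so $M_R\succeq0$. Now (3) follows from \eqref{eq:lower} and \eqref{eq:pi}.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{theorem:main}
Let $\beta\geq1$, and let $w\in\Sn$ satisfy $w(i)\leq i+\beta$ for all $i$. Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell)$ be a partition of $n$ with $\lambda_\ell\geq(2\beta)^{14}$, and put
\[
\theta:=1-\frac{(2\beta)^{14}}{3\lambda_\ell}\geq\frac23.
\]
Then
\[
\theta^{\ell-1}N_\lambda(w)\leq c_\lambda(w)\leq N_\lambda(w).
\]
In particular, Conjecture~\ref{conjecture:Haiman} holds for $(\lambda,w)$. Moreover, $c_\lambda(w)>0$ if and only if some $v\leq w$ has cycle type $\lambda$.
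\end{theorem}

\begin{proof}
Take $L=\lambda_\ell$, so that $\theta=1-4\delta/3$. By \eqref{eq:pairing}, it suffices to show that
\begin{equation}\label{eq:sandwich}
\theta^{|R|-1}P_R\preceq M_R\preceq P_R
\end{equation}
for every nonempty family with all $a_r\geq L$.

The difference $P_R-M_R$ is a sum of elements $M_{R'}$, for families obtained by merging members of $R$. Their members are again at least $L$. So the upper bound follows from Proposition~\ref{proposition:induction} (1).

We prove the lower bound by induction on $|R|$. It is an equality for $|R|=1$. Let $|R|\geq2$. Proposition~\ref{proposition:induction} (2) says that $(1-\delta)E_i(R)\preceq\delta G_i(R)$, whence $E_i(R)\preceq\frac43\delta G_i(R)$. By \eqref{eq:lower} and the inductive assumption,
\[
\pi_iM_R\succeq\theta\,G_i(R)\succeq\theta^{|R|-1}\sum_{r\in R}Q_i(a_r)P_{R\setminus\{r\}}=\theta^{|R|-1}\pi_iP_R.
\]
Since $i$ is arbitrary, \eqref{eq:sandwich} follows. The last assertion holds because $P_{v,w}(1)>0$ exactly when $v\leq w$.
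\end{proof}

\begin{remark}
Both $c_\lambda(w)$ and $N_\lambda(w)$ are unchanged when $w$ is replaced by $w^{-1}$. So the hypothesis may be imposed on either of the two. If $w$ lies in no proper standard Young subgroup, then it lies above a Coxeter element, and hence above permutations of every cycle type. In that case the theorem gives $c_\lambda(w)>0$.
\end{remark}

\begin{remark}
The hypothesis does not restrict the singularities that can occur. Let $u\in\S_m$ with $2\leq m<n$, and put $w=us_ms_{m+1}\cdots s_{n-1}$, where $s_j$ denotes the transposition $(j\ \,j+1)$. Then $w$ satisfies the hypothesis with $\beta=m-1$, and $P_{v,w}=P_{v,u}$ for $v\in\S_m$. By \cite{Polo}, every polynomial with constant term $1$ and non-negative integer coefficients arises in this way.
\end{remark}

\begin{remark}
We have not optimized the exponent $14$, but the threshold for a lower bound of this kind must grow at least linearly in $\beta$. For the longest element $w_0$ of $\S_{\beta+1}$ and any $\lambda\neq(\beta+1)$, we have $c_\lambda(w_0)=0$ and $N_\lambda(w_0)>0$.
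\end{remark}

\subsection{The dot action on $H^*(\Hess(S,h))$}
For Hessenberg varieties, non-negativity is Hikita's theorem. Theorem~\ref{theorem:main} gives the size of the multiplicities as well. Let $n_\lambda(h)$ be the number of $v\in\Sn$ of cycle type $\lambda$ with $v(i)\leq h(i)$ for all $i$.

\begin{corollary}\label{corollary:Hess}
Let $h$ be a Hessenberg function with $h(i)\leq i+\beta$ for all $i$, and let $\lambda$ and $\theta$ be as in Theorem~\ref{theorem:main}. Then the multiplicity $c_\lambda(h)$ of $M^\lambda$ in $H^*(\Hess(S,h);\mathbb{C})$ satisfies
\[
\theta^{\ell-1}\lambda_1\cdots\lambda_\ell\,n_\lambda(h)\leq c_\lambda(h)\leq\lambda_1\cdots\lambda_\ell\,n_\lambda(h).
\]
\end{corollary}

\begin{proof}
The permutations with $v(i)\leq h(i)$ for all $i$ form a Bruhat interval $[e,w_h]$, and $P_{v,w_h}=1$ on this interval (\cite{Hai}). By \cite{CHSS} and \cite{BC,GP}, we have $c_\lambda(h)=c_\lambda(w_h)$. Now apply Theorem~\ref{theorem:main} to $w_h$.
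\end{proof}

\begin{example}
For the toric case $h=(2,3,\ldots,n,n)$ it is known (\cite{SW}) that
\[
c_\lambda(h)=\sum_\alpha\alpha_1(\alpha_2-1)\cdots(\alpha_\ell-1),
\]
where $\alpha$ runs over the distinct rearrangements of $\lambda$. Here $n_\lambda(h)$ is the number of these rearrangements. So the ratio of $c_\lambda(h)$ to the upper bound is at least $(1-1/\lambda_\ell)^{\ell-1}$, with equality for rectangular $\lambda$. Apart from the constant, the factor $\theta^{\ell-1}$ therefore has the correct form.
\end{example}

\subsection{Monomial immanants}
For an $n\times n$ matrix $X=(x_{ij})$ and $v\in\Sn$, put $x_v:=\prod_ix_{i,v(i)}$. Stembridge conjectured that the monomial immanant $\sum_v\phi^\lambda(v)x_v$ is non-negative whenever all minors of $X$ are non-negative (\cite{Ste}).

\begin{corollary}\label{corollary:TNN}
Let $X$ be totally nonnegative with $x_{ij}=0$ for $j>i+\beta$, and let $\lambda$ and $\theta$ be as in Theorem~\ref{theorem:main}. Then
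\[
\theta^{\ell-1}\lambda_1\cdots\lambda_\ell\sum_{\type(v)=\lambda}x_v\ \leq\ \sum_{v\in\Sn}\phi^\lambda(v)x_v\ \leq\ \lambda_1\cdots\lambda_\ell\sum_{\type(v)=\lambda}x_v.
\]
\end{corollary}

\begin{proof}
By \cite{RS}, we have $x_v=\sum_wP_{v,w}(1)\Imm_w(X)$. Here the Kazhdan--Lusztig immanant $\Imm_w(X)$ is non-negative, and it is a linear combination of the $x_u$ with $u\geq w$. If $w$ is not banded, then no such $u$ is banded, so $\Imm_w(X)=0$. Multiply the inequalities of Theorem~\ref{theorem:main} by $\Imm_w(X)$ and sum over the banded $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} H. Abe, T. Horiguchi and M. Masuda, \emph{The cohomology rings of regular semisimple Hessenberg varieties for $h=(h(1),n,\ldots,n)$}, arXiv:1704.00934.

\bibitem{AN1} A. Abreu and A. Nigro, \emph{An update on Haiman's conjectures}, Forum Math. Sigma \textbf{12} (2024).

\bibitem{AN2} A. Abreu and A. Nigro, \emph{Parabolic Lusztig varieties and chromatic symmetric functions}, preprint (2022).

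\bibitem{BB} S. Billey and T. Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

\bibitem{BM} T. Braden and R. MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. \textbf{321} (2001), 533--551.

\bibitem{BC} P. Brosnan and T. Y. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. \textbf{329} (2018), 955--1001.

\bibitem{CHSS} S. Clearman, M. Hyatt, B. Shelton and M. Skandera, \emph{Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements}, Electron. J. Combin. \textbf{23} (2016).

\bibitem{CSS} S. Clearman, B. Shelton and M. Skandera, \emph{Path tableaux and combinatorial interpretations of immanants for class functions on $S_n$}, Proceedings of FPSAC 2011.

\bibitem{Dou} P. Doubilet, \emph{On the foundations of combinatorial theory VII}, Stud. Appl. Math. \textbf{51} (1972), 377--396.

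\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem{GP} M. Guay-Paquet, \emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

\bibitem{Hai} M. Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem{Hik} T. Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{Irv} R. S. Irving, \emph{The socle filtration of a Verma module}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 47--65.

\bibitem{Lus} G. Lusztig, \emph{Character sheaves V}, Adv. Math. \textbf{61} (1986), 103--155.

\bibitem{McK} B. D. McKay, \emph{Subgraphs of random graphs with specified degrees}, Congr. Numer. \textbf{33} (1981), 213--223.

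\bibitem{McN1} K. McNulty, \emph{Hook monomial immanants are Kazhdan--Lusztig positive}, arXiv:2610.39021.

\bibitem{McN2} K. McNulty, \emph{Haiman's conjecture for $n\leq10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555.

\bibitem{McN3} K. McNulty, \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem{OAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint (September 2026), github.com/openai/math.

\bibitem{Polo} P. Polo, \emph{Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups}, Represent. Theory \textbf{3} (1999), 90--104.

\bibitem{RS} B. Rhoades and M. Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006), 793--811.

\bibitem{SW} J. Shareshian and M. L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

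\bibitem{SS} R. P. Stanley and J. R. Stembridge, \emph{On immanants of Jacobi--Trudi matrices and permutations with restricted position}, J. Combin. Theory Ser. A \textbf{62} (1993), 261--279.

\bibitem{Ste} J. R. Stembridge, \emph{Some conjectures for immanants}, Canad. J. Math. \textbf{44} (1992), 1079--1099.

\bibitem{Tym} J. Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, in: Toric Topology, Contemp. Math. \textbf{460} (2008), 365--384.

\end{thebibliography}

\end{document}
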